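\documentclass[12pt]{article}
\usepackage[hcentering,vcentering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\KK{\mathcal{K}}
\def\KL{\mathcal{KL}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sat}{sat}

\begin{document}

\title{Analysis of undiscounted full information estimation for nonlinear systems with persistent disturbances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For discrete time nonlinear systems satisfying a controllability and a detectability assumption, neither of which needs to be exponential, we prove that full information estimation with an undiscounted cost is robustly globally asymptotically stable. The proof reduces the estimation error to a worst case program in the stage costs, whose limiting value we compute explicitly. For additive disturbances and compact state space it follows that least squares estimation is robustly stable whenever any estimator is. Two examples show that detectability alone is not sufficient in general, which disproves a conjecture of Rawlings and Ji.
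\end{abstract}

\section{Introduction}

Optimization based methods are a standard tool for estimating the state of nonlinear and constrained systems. Their basic form is full information estimation (FIE). Among all trajectories which reproduce the measurements, FIE selects one which needs the smallest disturbances, as measured by a sum of stage costs, and returns its endpoint. For linear systems and quadratic costs this is the Kalman filter. Moving horizon estimation (MHE) is obtained by truncating the data to a window of fixed length.

The basic question about this method is whether bounded disturbances lead to a bounded error, and small disturbances to a small one. This property is called robust global asymptotic stability (RGAS). The difficulty is that under persistent disturbances the optimal cost grows linearly in time, so that comparing it with the cost of the true trajectory yields no uniform bound on the last state. Rawlings and Ji \cite{RJ} treated disturbances which converge to zero. They conjectured that FIE is RGAS for all bounded disturbances, provided the costs are positive definite and the system is detectable in the sense of incremental input/output-to-state stability (i-IOSS), cf.\ \cite{SW}.

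Most of the subsequent progress was achieved by changing the estimator. In \cite{HXY,Ji,Hu} maximum terms and time varying weights enter the cost, and in \cite{Deniz} the prior weighting is adapted online. In \cite{KM,SMKZM} old measurements are discounted. In particular, Kn\"ufer and M\"uller \cite{KM} show that every i-IOSS system admits an RGAS estimator whose discounting is matched to the i-IOSS estimate. For undiscounted costs, M\"uller \cite{M17} proved robust stability of MHE with gains that grow with the horizon, which excludes FIE. The closest results are due to Allan and Rawlings \cite{AR19,AR21}. They added an incremental stabilizability assumption and constructed a Lyapunov-like function. This gives nominal stability in general, and robust stability when detectability and stabilizability are exponential and the costs obey compatible power law bounds. The accuracy estimates in \cite{SGM} are based on turnpike properties and compare with an acausal estimator. To our knowledge, both the conjecture and the robustness of undiscounted FIE beyond the exponential case have remained open.

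Here we settle these questions with a method from model predictive control. Gr\"une, Pannek, Seehafer and Worthmann \cite{GPSW}, continuing \cite{G09}, combine a controllability assumption with the optimality of all tails of an optimal trajectory. This gives inequalities between the stage costs, and the resulting worst case program is solved explicitly; see \cite{KZG} for an extension to detectable costs. We set up the corresponding program for the estimation problem. It is nonlinear and contains the disturbances as data, but its limiting value is again given by a formula. The error turns out to be controlled by the backward \emph{means} of the disturbance costs, which stay bounded although their sum does not.

This has three consequences. First, every i-IOSS and incrementally stabilizable system admits a stage cost for which undiscounted FIE is RGAS, and we give an exact criterion for the growth of the cost which is needed. Second, for additive disturbances and compact state space every positive definite cost works under a purely qualitative condition, which is necessary for any estimator. Third, the conjecture as originally posed is false, even for globally Lipschitz systems with additive disturbances and quadratic costs.

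We proceed as follows. Section \ref{setup} defines the estimator. Section \ref{control} introduces our assumptions and the worst case program, which is solved in Section \ref{calc}. The main result, Theorem \ref{main}, is proved in Section \ref{stab}. Section \ref{detect} examines the detectability assumption and Section \ref{standard} applies the results to the usual disturbance models. The counterexamples are given in Section \ref{examples}. An auxiliary lemma and two proofs are deferred to the appendix in Section \ref{appendix}.

\section{Setup and Preliminaries}\label{setup}

We study systems of the form
\begin{equation}\label{sys}
x_{n+1}=f(x_n,w_n),\qquad y_n=h(x_n,w_n).
\end{equation}
The state $x_n$ lies in a metric space $X$. The variable $w_n\in W$ collects process and measurement disturbances. In order to express constraints, $f$ and $h$ may be defined on a subset of $X\times W$ only. A \emph{trajectory} $(x,w)$ of length $T\in\N_0$ consists of $x_0,\dots,x_T$ and $w_0,\dots,w_{T-1}$ satisfying \eqref{sys}. Its outputs are $y_0,\dots,y_{T-1}$.

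The estimator is specified by a stage cost $l:X\times W\to\R_{\ge0}$ and a prior weighting $l_0:X\to\R_{\ge0}$, which typically penalizes the distance to an initial guess $\bar x$. We count the prior as a stage with index $-1$. For two trajectories $(x,w)$ and $(\chi,\omega)$ we always write
\[
d_{-1}=l_0(x_0),\quad d_j=l(x_j,w_j),\qquad \lambda_{-1}=l_0(\chi_0),\quad \lambda_j=l(\chi_j,\omega_j).
\]

\begin{definition}
Let $(x,w)$ be the true trajectory, of length $T$. Let $(\chi,\omega)$ minimize
\[
J_T=\sum_{j=-1}^{T-1}\lambda_j
\]
among all trajectories with the same outputs. Then $\chi_T$ is called the \emph{full information estimate}, and $e_T:=\dist(x_T,\chi_T)$ is its error.
\end{definition}

\begin{remark}
Our bounds hold for every minimizer, whenever one exists. Existence is automatic for the models in Sections \ref{standard} and \ref{examples}. Known inputs can be included by letting $f$, $h$ and $l$ depend on time. This does not affect Sections \ref{control}--\ref{stab}, as long as the assumptions hold uniformly.
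\end{remark}

As usual, $\KK_\infty$ denotes the increasing homeomorphisms of $\R_{\ge0}$. We write $\beta\in\KL$ if $\beta:\R_{\ge0}\times\N_0\to\R_{\ge0}$ is continuous and nondecreasing in its first argument with $\beta(0,n)=0$, and is nonincreasing with limit zero in its second argument. Strict monotonicity can be obtained by adding $re^{-n}$.

\begin{definition}\label{rgas}
An estimator with error $e_T$ is \emph{RGAS} if there are $\beta\in\KL$ and $\gamma\in\KK_\infty$ such that
\[
e_T\le\beta(d_{-1},T)+\gamma\Big(\max_{0\le j<T}d_j\Big)
\]
holds for all $T$ and all true trajectories. It is \emph{RGAS with fading memory} if there is $\beta\in\KL$ such that
\[
e_T\le\max_{-1\le j<T}\beta(d_j,T-1-j).
\]
\end{definition}

If $l_0$ and $l$ are bounded above and below by $\KK_\infty$-functions of $\dist(x,\bar x)$ and of the size of $w$, respectively, these are the notions used in \cite{RJ} and in \cite{AR21,KM}. The second implies the first. It also implies $e_T\to0$ whenever $d_j\to0$.

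For a sequence $(c_j)_{j\ge-1}$ we denote the mean of the last $L$ elements before time $k$ by
\[
\langle c\rangle_{k,L}:=\frac1L\sum_{j=k-L}^{k-1}c_j,\qquad 1\le L\le k+1 .
\]

\section{Controllability and error bounds}\label{control}

Following \cite{GPSW}, we state our assumptions in terms of the stage costs. The first says that a wrong state can be made to reproduce the measurements at a bounded extra cost. It is a cost version of the stabilizability condition of \cite{AR19}, where it was already applied to tails of the estimated trajectory.

\begin{assumption}[cost controllability]\label{A1}
There are $B,\sigma\in\KK_\infty$ with $\sigma(r)\ge r$ such that the following holds. For each trajectory $(x,w)$ of length $N\ge1$ and each $\chi_0\in X$ there is a trajectory $(\chi,\omega)$ starting in $\chi_0$ which has the same outputs and satisfies
\[
\sum_{j=0}^{N-1}\lambda_j\le B(\dist(x_0,\chi_0))+\sum_{j=0}^{N-1}\sigma(d_j).
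\]
\end{assumption}

The second says that two explanations of the same data are close if both are cheap on average.

\begin{assumption}[detectability in the mean]\label{A2}
There is $\beta\in\KL$ such that any two trajectories of length $k\ge0$ with the same outputs satisfy
\[
\dist(x_k,\chi_k)\le\max_{1\le L\le k+1}\beta\big(\langle d+\lambda\rangle_{k,L},L-1\big).
\]
\end{assumption}

Its relation to i-IOSS is clarified in Section \ref{detect}. Throughout we abbreviate
\[
p_j:=d_j+\sigma(d_j),\qquad j\ge-1 .
\]
We now derive conditions which every minimizer must satisfy. It is convenient to count time backwards from $T$.

\begin{proposition}\label{nec}
Let Assumptions \ref{A1} and \ref{A2} hold. Let $(x,w)$ be the true trajectory and $(\chi,\omega)$ a minimizer of $J_T$. Define
\[
\varepsilon_n:=\dist(x_{T-n},\chi_{T-n}),\qquad
A_n:=\sum_{j=T-n}^{T-1}(d_j+\lambda_j),\qquad
P_n:=\sum_{j=T-n}^{T-1}p_j .
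\]
Then
\begin{align}
A_n&\le P_n+B(\varepsilon_n), && n=1,\dots,T,\label{c1}\\
A_{T+1}&\le P_{T+1},\label{c2}\\
\varepsilon_n&\le\max_{n<m\le T+1}\beta\Big(\frac{A_m-A_n}{m-n},\,m-n-1\Big), && n=0,\dots,T.\label{c3}
\end{align}
\end{proposition}

\begin{proof}
Apply Assumption \ref{A1} to the last $n$ steps of $(x,w)$ and the initial state $\chi_{T-n}$. The resulting trajectory can replace the last $n$ steps of $(\chi,\omega)$ without changing the outputs. By optimality it is not cheaper, hence
\[
\sum_{j=T-n}^{T-1}\lambda_j\le B(\varepsilon_n)+\sum_{j=T-n}^{T-1}\sigma(d_j).
\]
Adding the $d_j$ gives \eqref{c1}. Comparison with the true trajectory gives $J_T\le\sum_{j=-1}^{T-1}d_j$, and thus \eqref{c2}. Finally, \eqref{c3} is Assumption \ref{A2} with $k=T-n$ and $L=m-n$.
\end{proof}

Since $e_T=\varepsilon_0$, the error is bounded by the value of the following program, in which the system no longer appears.

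\begin{problem}\label{prob}
Given $\beta$, $B$, $T$ and $P_1,\dots,P_{T+1}\ge0$, maximize $\varepsilon_0$ over all $\varepsilon_0,\dots,\varepsilon_T\ge0$ and $0=A_0\le A_1\le\dots\le A_{T+1}$ satisfying \eqref{c1}--\eqref{c3}.
\end{problem}

\section{Calculation of the worst case error}\label{calc}

By \eqref{c3}, a large error must have been paid for at earlier times. By \eqref{c1}, an expensive tail must start from a large error. These two implications push a large error back to the initial time, where it contradicts \eqref{c2}. The next lemma makes this precise. It takes the place of a dual solution of a linear program.

\begin{lemma}\label{barrier}
Let $0=\varphi_0\le\varphi_1\le\dots$ and $M_0,M_1,\ldots\ge0$ satisfy
\begin{align}
\beta\Big(\frac{\varphi_m-\varphi_n}{m-n},\,m-n-1\Big)&\le M_n, && 0\le n<m,\label{b1}\\
P_n+B(M_n)&\le\varphi_n, && 1\le n\le T+1.\label{b2}
\end{align}
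Then every feasible point of Problem \ref{prob} satisfies $\varepsilon_0\le M_0$.
\end{lemma}

\begin{proof}
Assume $\varepsilon_0>M_0$. Let $n\le T$ be the largest index with $\varepsilon_n>M_n$ and $A_n\ge\varphi_n$. It exists because $n=0$ has both properties. By \eqref{c3}, \eqref{b1} and the monotonicity of $\beta$, there is $m\in\{n+1,\dots,T+1\}$ with $A_m-A_n>\varphi_m-\varphi_n$. Hence
\[
A_m>\varphi_m\ge P_m+B(M_m).
\]
For $m=T+1$ this contradicts \eqref{c2}. For $m\le T$, inequality \eqref{c1} gives $\varepsilon_m>M_m$, which contradicts the maximality of $n$.
\end{proof}

\begin{theorem}\label{formula}
Define $\gamma(s):=\beta(s,0)$ and
\begin{equation}\label{Gamma}
\Gamma(D):=\gamma\big(D+B(\gamma(D))\big).
\end{equation}
If $P_n\le nD$ for $n=1,\dots,T+1$, then the optimal value of Problem \ref{prob} is at most $\Gamma(D)$. If $P_n=nD$ for all $n$, then it converges to $\Gamma(D)$ as $T\to\infty$.
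\end{theorem}

\begin{proof}
Put $M_0=\Gamma(D)$. For $n\ge1$ put $M_n=\gamma(D)$ and $\varphi_n=nD+B(\gamma(D))$. Then \eqref{b2} holds. The quotient in \eqref{b1} equals $D$ for $n\ge1$ and is at most $D+B(\gamma(D))$ for $n=0$. Thus \eqref{b1} holds, and Lemma \ref{barrier} gives the upper bound.

For the second assertion we may assume $D>0$. Fix $D'\in(0,D)$ and choose
\[
\varepsilon_0=\Gamma(D'),\qquad \varepsilon_n=\gamma(D'),\qquad A_n=nD'+B(\gamma(D'))\qquad(n\ge1).
\]
Then \eqref{c1} holds, and \eqref{c3} holds with $m=n+1$. Inequality \eqref{c2} holds as soon as $(T+1)(D-D')\ge B(\gamma(D'))$. Since $\Gamma$ is continuous, letting $D'\to D$ completes the proof.
\end{proof}

\section{Robust stability}\label{stab}

Theorem \ref{formula} already gives RGAS. In order to obtain fading memory as well, we apply Lemma \ref{barrier} with a sequence $\varphi_n$ of superlinear growth.

\begin{theorem}\label{main}
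Let Assumptions \ref{A1} and \ref{A2} hold. Then there is $\beta^\star\in\KL$, depending only on $\beta$ and $B$, such that the error of FIE satisfies
\begin{align}
e_T&\le\Gamma\Big(\max_{1\le L\le T+1}\langle p\rangle_{T,L}\Big),\label{m1}\\
e_T&\le\max_{1\le L\le T+1}\beta^\star\big(\langle p\rangle_{T,L},L-1\big)\label{m2}
\end{align}
for all $T$ and all true trajectories. In particular, FIE is RGAS with fading memory.
\end{theorem}

\begin{proof}
Since $P_L=L\langle p\rangle_{T,L}$, estimate \eqref{m1} follows from Proposition \ref{nec} and Theorem \ref{formula}.

To prove \eqref{m2}, fix $s>0$ and define
\[
S:=B(\gamma(s)),\qquad M_0:=\Gamma(s)+s,\qquad M_n:=B^{-1}(S+ns/2)\quad(n\ge1).
\]
All $M_n$ are positive, $M_n\ge\gamma(s)$, and $M_n\to\infty$. Call a number $t$ \emph{admissible at} $m\ge1$ if
\[
\beta(t+S,m-1)\le M_0\qquad\text{and}\qquad\beta(t,m-n-1)\le M_n\quad(1\le n<m).
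\]
The number $s$ is admissible at every $m$. Moreover, each fixed $t$ is admissible at all sufficiently large $m$. Indeed, $M_n\ge\gamma(t)$ holds for all but finitely many $n$, and in the finitely many remaining inequalities the left hand side tends to zero as $m\to\infty$.

Let $s_m$ be the largest of the numbers $s,2s,\dots,ms$ which is admissible at all $m'\ge m$. The sequence $(s_m)$ is nondecreasing and unbounded. Put
\[
\varphi_m:=S+\sum_{i=1}^m s_i\quad(m\ge1).
\]
The quotient in \eqref{b1} is at most $s_m$ for $n\ge1$ and at most $s_m+S$ for $n=0$. Hence \eqref{b1} holds by admissibility. Next, define
\[
\delta^s(n-1):=\frac1{2n}\sum_{i=1}^n s_i\quad(n\ge1).
\]
This sequence is nondecreasing and unbounded, with $\delta^s(0)=s/2$. Since $B(M_n)=S+ns/2\le S+n\delta^s(n-1)$, inequality \eqref{b2} holds whenever $P_n\le n\delta^s(n-1)$. Lemma \ref{barrier} therefore yields the implication
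\[
\langle p\rangle_{T,L}\le\delta^s(L-1)\ \text{ for }L=1,\dots,T+1\quad\Longrightarrow\quad e_T\le\Gamma(s)+s .
\]
Using it for $s=2^i$, $i\in\mathbb Z$, we obtain \eqref{m2} from Lemma \ref{envelope}.

Finally, for each $L$ there is $j\in\{T-L,\dots,T-1\}$ with $\langle p\rangle_{T,L}\le p_j$, and $T-1-j\le L-1$. Thus \eqref{m2} implies
\begin{equation}\label{fading}
e_T\le\max_{-1\le j<T}\bar\beta(d_j,T-1-j),\qquad\bar\beta(r,n):=\beta^\star(r+\sigma(r),n).\qedhere
\end{equation}
\end{proof}

\begin{remark}
Assumption \ref{A2} is necessary for an estimate of this kind. Suppose that an arbitrary estimator satisfies \eqref{m2} with $d$ in place of $p$. It returns the same point for two trajectories with the same outputs, so the triangle inequality gives Assumption \ref{A2} with $\beta=2\beta^\star$. Consequently, if Assumption \ref{A1} holds with linear $\sigma$, then FIE satisfies such an estimate if and only if some estimator does.
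\end{remark}

Theorem \ref{main} also applies to truncated data. By MHE with horizon $N$ we mean the estimator which coincides with FIE for $t<N$. For $t\ge N$ it solves the FIE problem for the outputs $y_{t-N},\dots,y_{t-1}$, using its own estimate at time $t-N$ as the initial guess $\bar x$.

\begin{corollary}
Let Assumptions \ref{A1} and \ref{A2} hold uniformly in $\bar x$, and let $l_0(x)\le\bar\alpha(\dist(x,\bar x))$ with $\bar\alpha\in\KK_\infty$. For all $R,\bar d,\eta>0$ there is $N_0$ such that, for $N\ge N_0$, $\dist(x_0,\bar x)\le R$ and $\sup_{j\ge0}d_j\le\bar d$, the error of MHE satisfies
\[
e_t\le\max\{\eta,\bar\beta(\bar d,0)\}\qquad(t\ge N).
\]
The gain $\bar\beta(\cdot,0)$ from \eqref{fading} does not depend on $N$.
\end{corollary}

\begin{proof}
Put $R':=\max\{\eta,\bar\beta(\bar\alpha(R),0),\bar\beta(\bar d,0)\}$ and choose $N_0$ with $\bar\beta(\bar\alpha(R'),N_0)\le\eta$. By \eqref{fading} we have $e_t\le R'$ for $t<N$, and
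\[
e_t\le\max\{\bar\beta(\bar\alpha(e_{t-N}),N),\bar\beta(\bar d,0)\}\qquad(t\ge N).
\]
The claim follows by induction.
\end{proof}

Since \eqref{m1} involves only means, it covers unbounded random disturbances, too.

\begin{corollary}
Let Assumptions \ref{A1} and \ref{A2} hold, let $x_0$ be fixed and let $(p_j)_{j\ge0}$ be a stationary process with mean $\bar p<\infty$. Then for all $T\ge1$ and $s>0$ the error of FIE satisfies
\[
e_T\le\Gamma\Big(s+\frac{p_{-1}}{T+1}\Big)
\]
with probability at least $1-\bar p/s$.
\end{corollary}

\begin{proof}
The maximal ergodic inequality \cite[Chapter 1]{Kr}, applied to the time reversed process, shows that $\max_{L\le T}\langle p\rangle_{T,L}>s$ has probability at most $\bar p/s$. Moreover, $\langle p\rangle_{T,T+1}\le\langle p\rangle_{T,T}+p_{-1}/(T+1)$. Now use \eqref{m1}.
\end{proof}

\section{Characteristics of the detectability assumption}\label{detect}

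Detectability is usually expressed either by a dissipation inequality or by a $\KL$-estimate. A dissipation inequality whose supply rate is the stage cost, which is the type of hypothesis used in \cite{AR19,AR21}, always implies Assumption \ref{A2}. No exponential decay is needed. The proof is given in Subsection \ref{app2}.

\begin{proposition}\label{lyap}
Let $\Lambda:X\times X\to\R_{\ge0}$ and $\alpha_1,\alpha_2\in\KK_\infty$ satisfy
\[
\alpha_1(\dist(x,\chi))\le\Lambda(x,\chi)\le l_0(x)+l_0(\chi).
\]
Suppose that $h(x,w)=h(\chi,\omega)$ implies
\[
\Lambda(f(x,w),f(\chi,\omega))\le\Lambda(x,\chi)-\alpha_2(\Lambda(x,\chi))+l(x,w)+l(\chi,\omega).
\]
Then Assumption \ref{A2} holds.
\end{proposition}

For $\KL$-estimates the situation is more delicate. As we will see in the proof of Theorem \ref{general}, i-IOSS and positive definite costs provide $\beta_0\in\KL$ such that any two trajectories with the same outputs satisfy
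\begin{equation}\label{ioss}
\dist(x_k,\chi_k)\le\max_{-1\le j<k}\beta_0(d_j+\lambda_j,k-1-j).
\end{equation}
The decisive condition on $\beta_0$ is
\begin{equation}\label{crit}
\lim_{n\to\infty}\beta_0\big((n+1)s,n\big)=0\qquad\text{for all }s>0.
\end{equation}
It says that the cost saved during $n$ steps does not suffice to buy an error which lasts $n$ steps.

\begin{proposition}\label{critprop}
Conditions \eqref{ioss} and \eqref{crit} imply Assumption \ref{A2}.
\end{proposition}

\begin{proof}
Put $\beta(s,n):=\sup_{m\ge n}\beta_0((m+1)s,m)$. By monotonicity the convergence in \eqref{crit} is uniform for bounded $s$, so $\beta\in\KL$. For $L=k-j$ we have $d_j+\lambda_j\le L\langle d+\lambda\rangle_{k,L}$. Hence the $j$-th term in \eqref{ioss} is at most $\beta(\langle d+\lambda\rangle_{k,L},L-1)$.
\end{proof}

This criterion is exact for all $\beta_0$ which admit $\rho\in\KK_\infty$ with
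\begin{equation}\label{restart}
\beta_0(r,n+m)\le\beta_0\big(\rho(\beta_0(r,n)),m\big)\qquad\text{for all }r\ge0,\ n,m\in\N_0 .
\end{equation}
Property \eqref{restart} corresponds to the submultiplicativity condition in \cite{GPSW}. By \cite[Proposition 7]{S98}, each $\KL$-function is bounded by one of the form
\begin{equation}\label{sontag}
\alpha_1\big(e^{-n}\alpha_2(r)\big),\qquad\alpha_1,\alpha_2\in\KK_\infty .
\end{equation}
These functions satisfy \eqref{restart} with $\rho=\alpha_2^{-1}\circ\alpha_1^{-1}$. For them, \eqref{crit} is equivalent to $\ln\alpha_2(r)=o(r)$ as $r\to\infty$. In particular, it imposes no restriction near $r=0$.

\begin{theorem}\label{tight}
Let $\beta_0\in\KL$ satisfy \eqref{restart}. If \eqref{crit} holds, then FIE is RGAS with fading memory for every problem satisfying Assumption \ref{A1} and \eqref{ioss}. If \eqref{crit} fails, then there is a problem satisfying Assumption \ref{A1} and \eqref{ioss} for which FIE is not RGAS.
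\end{theorem}

The first part is Proposition \ref{critprop} combined with Theorem \ref{main}. The second is proved in Subsection \ref{app3}.

\section{Systems with additive measurement noise}\label{standard}

From now on we separate the process disturbance $w$ from the measurement disturbance $v$ and consider
\begin{equation}\label{std}
x_{n+1}=F(x_n,w_n),\qquad y_n=H(x_n)+v_n
\end{equation}
in normed spaces, with continuous $F$ and $H$. The disturbances of the second trajectory are denoted by $(\omega,\nu)$. We call the costs \emph{positive definite} if they are continuous and there are $\alpha,\bar\alpha\in\KK_\infty$ with
\[
\alpha(|w|+|v|)\le l(w,v)\le\bar\alpha(|w|+|v|),\qquad\alpha(|x-\bar x|)\le l_0(x)\le\bar\alpha(|x-\bar x|).
\]
This includes least squares costs with arbitrary positive definite weight matrices. The estimates in Definition \ref{rgas} are now required to be uniform in $\bar x\in X$.

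The system is called \emph{incrementally stabilizable} if there is $\beta_s\in\KL$ such that for each trajectory and each $\chi_0\in X$ there is a trajectory from $\chi_0$ with the same outputs and
\[
|\omega_n-w_n|+|\nu_n-v_n|\le\beta_s(|\chi_0-x_0|,n).
\]

\begin{lemma}\label{stablemma}
Let the costs be positive definite. Assumption \ref{A1} holds if the system is incrementally stabilizable and
\begin{equation}\label{summable}
\sum_{n=0}^\infty\bar\alpha(2\beta_s(r,n))<\infty\qquad\text{for all }r>0 .
\end{equation}
This is the case if $F(x,w)=F_0(x)+w$ and $|F_0(x)-F_0(\chi)|+|H(x)-H(\chi)|\le\rho(|x-\chi|)$ for some $\rho\in\KK_\infty$.
\end{lemma}

\begin{proof}
We have $\lambda_n\le\bar\alpha(2\alpha^{-1}(d_n))+\bar\alpha(2\beta_s(|\chi_0-x_0|,n))$. So we can take $\sigma(r)=\bar\alpha(2\alpha^{-1}(r))$ and $B(r)=r+\sum_n\bar\alpha(2\beta_s(r,n))$, which is continuous by dominated convergence.

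In the additive case choose $\omega_0=w_0+F_0(x_0)-F_0(\chi_0)$ and $\nu_0=v_0+H(x_0)-H(\chi_0)$. Then $\chi_1=x_1$, and we follow the given trajectory from there. Thus $\beta_s(r,0)=\rho(r)$ and $\beta_s(r,n)=0$ for $n\ge1$.
\end{proof}

\subsection{Compact state space}

Let $X$ be a compact subset of a normed space of any dimension and let
\begin{equation}\label{add}
x_{n+1}=F_0(x_n)+w_n\in X,\qquad y_n=H(x_n)+v_n .
\end{equation}
There are no further constraints on the disturbances. Minimizers exist since $J_T$ is a continuous function of $(\chi_0,\dots,\chi_T)\in X^{T+1}$. Condition (ii) below is a weak form of the backward distinguishability known from observer design, cf.\ \cite{AP}.

\begin{theorem}\label{compact}
For system \eqref{add} the following are equivalent.
\begin{itemize}
\item[(i)] Some estimator, i.e., some map of $\bar x$ and the past outputs, is RGAS.
\item[(ii)] Any two sequences $(x_n)_{n\le0}$ and $(\chi_n)_{n\le0}$ in $X$ with $x_{n+1}=F_0(x_n)$, $\chi_{n+1}=F_0(\chi_n)$ and $H(x_n)=H(\chi_n)$ for all $n<0$ satisfy $x_0=\chi_0$.
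\item[(iii)] For all positive definite costs, FIE is RGAS with fading memory.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (iii) implies (i). Assume (i) and take two sequences as in (ii). Started at time $-T$ with the same $\bar x$, the estimator receives the same undisturbed data for both. Hence $|x_0-\chi_0|\le2\beta(\bar\alpha(\operatorname{diam}X),T)$ for all $T$, with $\beta$ from Definition \ref{rgas}. This gives (ii).

Now assume (ii). Since $F_0$ and $H$ are uniformly continuous and bounded, Lemma \ref{stablemma} gives Assumption \ref{A1}. We claim that for each $E>0$ there are $N\in\N$ and $\eta>0$ such that, for all $\bar x$ and any two trajectories of length $k$ with the same outputs,
\begin{equation}\label{claim}
d_j+\lambda_j\le\eta\ \text{ for }\max\{-1,k-N\}\le j<k\quad\Longrightarrow\quad|x_k-\chi_k|\le E .
\end{equation}
Otherwise, for each $m\in\N$ there is a pair of some length $k_m$ which violates \eqref{claim} with $N=m$ and $\eta=1/m$. There are two cases.

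If $k_m=k$ along a subsequence, then along this subsequence $|x_0-\chi_0|$ and all disturbances tend to zero. By uniform continuity $|x_k-\chi_k|\to0$, which is a contradiction.

If $k_m\to\infty$, we shift the final time to $0$. By compactness and a diagonal argument, a subsequence converges at every time $n\le0$. As the disturbances at each such time tend to zero, the limits are two sequences as in (ii) with $|x_0-\chi_0|\ge E$. This is again a contradiction, and the claim is proved.

For $i\in\mathbb Z$ let $N_i,\eta_i$ correspond to $E_i=2^i$. If $E_i\ge\operatorname{diam}X$, put $\delta_i\equiv\infty$. Otherwise put $\delta_i(n)=\eta_i/N_i$ for $n<N_i$ and $\delta_i(n)=\infty$ for $n\ge N_i$. Suppose that $\langle d+\lambda\rangle_{k,L}\le\delta_i(L-1)$ for all $L\le k+1$. Then $|x_k-\chi_k|\le E_i$. This is trivial if $E_i\ge\operatorname{diam}X$, and otherwise the choice $L=\min\{N_i,k+1\}$ gives the premise of \eqref{claim}. Lemma \ref{envelope} now yields Assumption \ref{A2}, and Theorem \ref{main} yields (iii).
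\end{proof}

\subsection{Unbounded state space}

Now let all variables in \eqref{std} range over Euclidean spaces. Minimizers exist since $J_T$ is continuous and coercive in $(\chi_0,\omega)$. The system is i-IOSS if there are $\tilde\beta\in\KL$ and $\tilde\gamma\in\KK_\infty$ such that any two trajectories satisfy
\[
|x_k-\chi_k|\le\tilde\beta(|x_0-\chi_0|,k)+\tilde\gamma\Big(\max_{0\le j<k}\Delta_j\Big),\qquad\Delta_j:=|w_j-\omega_j|+|H(x_j)-H(\chi_j)|.
\]
By \cite{ART}, this is equivalent to the existence of $\beta_d\in\KL$ with
\begin{equation}\label{conv}
|x_k-\chi_k|\le\max_{-1\le j<k}\beta_d(\Delta_j,k-1-j),\qquad\Delta_{-1}:=|x_0-\chi_0| .
\end{equation}
It is also shown there that i-IOSS is necessary for robustly stable estimation. By \eqref{sontag} we may assume $\beta_d(r,n)=\alpha_1(e^{-n}\alpha_2(r))$.

\begin{theorem}\label{general}
Let system \eqref{std} be i-IOSS and incrementally stabilizable. Then FIE is RGAS with fading memory for all positive definite costs satisfying \eqref{summable} and
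\begin{equation}\label{growth}
\ln\alpha_2(2r)=o(\alpha(r))\qquad\text{as }r\to\infty .
\end{equation}
Costs with these properties always exist.
\end{theorem}

\begin{proof}
Lemma \ref{stablemma} gives Assumption \ref{A1}. For two trajectories with the same outputs we have $H(x_j)-H(\chi_j)=\nu_j-v_j$. Hence $\Delta_j\le2\alpha^{-1}(d_j+\lambda_j)$ for all $j\ge-1$, and \eqref{conv} implies \eqref{ioss} with
\[
\beta_0(r,n)=\alpha_1\big(e^{-n}\alpha_2(2\alpha^{-1}(r))\big).
\]
By \eqref{growth} this function satisfies \eqref{crit}. Proposition \ref{critprop} and Theorem \ref{main} give the first assertion.

For the second, use \eqref{sontag} to write $\beta_s(r,n)\le\alpha_3(e^{-n}\alpha_4(r))$. Choose $\alpha\in\KK_\infty$ with $\alpha(2\alpha_3(t))\le t$ for small $t$ and $\alpha(r)\ge\alpha_2(2r)$ for large $r$. Then $l=\alpha(|w|+|v|)$ and $l_0=\alpha(|x-\bar x|)$ satisfy \eqref{summable} and \eqref{growth} with $\bar\alpha=\alpha$.
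\end{proof}

The two requirements never conflict, because \eqref{summable} concerns only small and \eqref{growth} only large arguments of the cost. If the process disturbance is additive and $F_0$, $H$ are uniformly continuous, then \eqref{summable} is automatic. In this case least squares estimation is RGAS as soon as $\ln\alpha_2(r)=o(r^2)$.

\section{Examples}\label{examples}

We give two counterexamples to the conjecture of \cite{RJ}. Both are globally Lipschitz and i-IOSS, and both use the least squares cost
\[
J_T=|\chi_0-\bar x|^2+\sum_{n=0}^{T-1}\big(|\omega_n|^2+|\nu_n|^2\big).
\]
The first shows that Assumption \ref{A1} cannot be dropped from Theorem \ref{main}. The second shows that compactness cannot be dropped from Theorem \ref{compact}, nor \eqref{growth} from Theorem \ref{general}. We do not claim that controllability is necessary for each individual system; see \cite{RQM} for nominal stability of the Kalman filter without stabilizability. We write $\sat(c)=\max\{-1,\min\{1,c\}\}$.

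\subsection{Lack of controllability}

Let $T_k=4^k$ and $\phi(s)=\sum_{k\ge1}\max\{0,k-|s-T_k|\}$. This function consists of disjoint triangular bumps of height $k$ and is $1$-Lipschitz. Consider $x=(s,\theta)\in\R^2$ with
\begin{equation}\label{ex1}
s_{n+1}=s_n+1,\qquad\theta_{n+1}=\theta_n+\big(\phi(s_n+1)-\phi(s_n)\big)\sat(\theta_n),\qquad y_n=x_n+v_n .
\end{equation}
There is no process disturbance. The dynamics are globally Lipschitz and the whole state is measured. Hence $|x_k-\chi_k|\le C|H(x_{k-1})-H(\chi_{k-1})|$ for $k\ge1$, so the system is i-IOSS and satisfies Assumption \ref{A2}.

\begin{proposition}
For system \eqref{ex1} with $x_0=\bar x=(0,0)$ and $v_n\equiv(0,1)$, the error of FIE is unbounded.
\end{proposition}

\begin{proof}
The true trajectory is $x_n=(n,0)$, and $y_n=(n,1)$. The trajectory $(n,1+\phi(n))$ reproduces these outputs up to time $T=T_k$ at the cost $1+\sum_{n<T}\phi(n)^2=O(k^4)$.

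Let $\chi_n=(\hat s_0+n,\hat\theta_n)$ be a minimizer. Then $T_k\hat s_0^2=O(k^4)$, so $|\hat s_0|\le1/4$ for large $k$. In the gap preceding the $k$-th bump, $\hat\theta_n$ is constant during at least $4^{k-1}$ steps. Its value $\hat\theta$ satisfies $4^{k-1}(\hat\theta-1)^2=O(k^4)$, so $\hat\theta\ge1/2$ for large $k$.

From this gap up to $n=T_k-1$, all increments $\phi(\hat s_0+n+1)-\phi(\hat s_0+n)$ are nonnegative. Therefore $\hat\theta_n$ grows by at least half of each increment. Summation gives $e_T\ge\hat\theta_T\ge\phi(T_k+\hat s_0)/2\ge(k-1)/2$.
\end{proof}

\subsection{Additive disturbances and slow transients}

Let $g(s)=s-\operatorname{sgn}(s)\min\{|s|,|s|^{1/4}\}$. This function is odd, nondecreasing and $1$-Lipschitz. For $x=(a,b,c)\in\R^3$ define
\[
F_0(x)=\big(g(a),\,g(b)+a,\,g(c)+b\big),\qquad H(x)=\big(H_1(x),\sat(c)\big),
\]
where $H_1(x)=(|a+mb+m^2c|)_{m=1,\dots,5}$, and consider
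\begin{equation}\label{ex2}
x_{n+1}=F_0(x_n)+w_n,\qquad y_n=H(x_n)+v_n .
\end{equation}
The map $F_0$ is odd, $2$-Lipschitz and preserves the componentwise order. Assumption \ref{A1} holds by Lemma \ref{stablemma}.

The map $H_1$ determines $x$ up to its sign, by an argument from phase retrieval \cite{BCE}. Put $u_m=(1,m,m^2)$. The modulus of the $m$-th component of $H_1(x)-H_1(\chi)$ equals $|u_m\cdot(x-\chi)|$ or $|u_m\cdot(x+\chi)|$. One of these alternatives occurs at least three times, and any three of the $u_m$ are linearly independent. Hence there is $\kappa>0$ with
\begin{equation}\label{phase}
\min\{|x-\chi|,|x+\chi|\}\le\kappa|H_1(x)-H_1(\chi)| .
\end{equation}

\begin{proposition}
System \eqref{ex2} is i-IOSS. Nevertheless, for $x_0=\bar x=(r,0,0)$ with $r$ sufficiently large and $w\equiv0$, there are $v$ with $|v_n|\le2$ and a time $T$ such that the error of FIE satisfies $e_T\ge r^2$.
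\end{proposition}

\begin{proof}
For two trajectories put $\zeta_n=(x_n-\chi_n)/2$. By \eqref{phase}, either $|x_n-\chi_n|\le\kappa\Delta_n$ or $|x_n+\chi_n|\le\kappa\Delta_n$. In the first case $|\zeta_{n+1}|\le(\kappa+1)\Delta_n$. In the second case $|\zeta_{n+1}-F_0(\zeta_n)|\le(\kappa+1)\Delta_n$, because $F_0$ is odd. In both cases the vector $\xi_n$ of the moduli of the components of $\zeta_n$ satisfies, componentwise,
\[
\xi_{n+1}\le F_0(\xi_n)+(\kappa+1)\Delta_n(1,1,1).
\]
The corresponding equation is a cascade of three copies of $s^+=g(s)+u$. This scalar system is input-to-state stable with Lyapunov function $|s|$, and hence so is the cascade, cf.\ \cite{JW}. Since $F_0$ preserves the order, i-IOSS follows by comparison.

Next we show that the undisturbed solution $x_n=(a_n,b_n,c_n)$ has a long transient. All its components are nonnegative and obey $s^+=g(s)+u$ with $u\ge0$. Since $g(s)\ge s-s^{1/4}$ for $s\ge0$, we have two facts.
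\begin{itemize}
\item[(a)] If $s\ge S$ at some time, then $s\ge S/2$ during the next $\lfloor S^{3/4}/2\rfloor$ steps.
\item[(b)] If $u\ge U$ during $m$ consecutive steps and $(mU)^{1/4}\le U/2$, then $s\ge mU/2$ at some time.
\end{itemize}
Indeed, (a) follows by comparison with the iterates of $g$ starting in $S$. In (b), $s$ grows by at least $U/2$ per step as long as $s\le mU$.

We apply these facts alternately for large $r$. Up to positive constants independent of $r$,
\begin{itemize}
\item $a_n$ is at least $r$ during $r^{3/4}$ consecutive steps,
\item $b_n$ is at least $r^{7/4}$ during $r^{21/16}$ consecutive steps,
\item $c_n$ is at least $r^{49/16}$ during $r^{147/64}$ consecutive steps.
\end{itemize}
Since $147/64>2$, there are times $t<T$ with $T-t>r^2$ and $c_n\ge r^2$ for $t\le n\le T$.

Choose $v_n=(0,-2\sat(c_n))$, so that $y_n=H(-x_n)$. The mirrored trajectory $-x_n$ reproduces these outputs without disturbances, at the cost $|2x_0|^2=4r^2$. Hence every minimizer satisfies $|\omega_n|,|\nu_n|\le2r$. By \eqref{phase} there are signs $\tau_n\in\{-1,1\}$, $n<T$, with
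\[
|\chi_n-\tau_nx_n|\le2\kappa r,\qquad\text{and thus}\qquad|\chi_{n+1}-\tau_nx_{n+1}|\le(4\kappa+2)r .
\]
As $|x_n|\ge r^2$ for $t\le n\le T$, the sign $\tau_n$ is constant for $t\le n<T$ when $r$ is large. If it were $1$, then the third component of $\chi_n$ would be at least $1$, and $|\nu_n|\ge2$, for all these $n$. The cost would then be at least $4(T-t)>4r^2$, which is impossible. So the sign is $-1$, and $e_T\ge2|x_T|-(4\kappa+2)r\ge r^2$.
\end{proof}

\section{Appendix}\label{appendix}

\subsection{An auxiliary result for Sections \ref{stab} and \ref{standard}}

\begin{lemma}\label{envelope}
Let $(E_i)_{i\in\mathbb Z}$ be positive and nondecreasing with $E_i\to0$ as $i\to-\infty$. Let $\delta_i:\N_0\to(0,\infty]$ be nondecreasing functions with $\delta_i(n)\to\infty$ as $n\to\infty$, and let $\delta_i(0)\to\infty$ as $i\to\infty$. Then there is $\beta^\star\in\KL$ with the following property. If $T\in\N_0$ and $e,r_0,\dots,r_T\ge0$ satisfy, for every $i$, the implication
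\[
r_n\le\delta_i(n)\ \text{ for }n=0,\dots,T\quad\Longrightarrow\quad e\le E_i,
\]
then $e\le\max_{0\le n\le T}\beta^\star(r_n,n)$.
\end{lemma}

\begin{proof}
Define $G(r,n):=\sup\{E_{i+1}\mid\delta_i(n)<r\}$ with $\sup\emptyset=0$. This function is nondecreasing in $r$ and nonincreasing in $n$. For given $r$ and $I\in\mathbb Z$, only finitely many $i\ge I$ satisfy $\delta_i(0)<r$. Hence $G$ is finite, and $G(r,n)\le E_I$ for large $n$. Since $\inf_{i\ge I}\delta_i(0)>0$, we also have $G(r,0)\le E_I$ for small $r$. As $I$ is arbitrary,
\[
\beta^\star(r,n):=\int_1^2G(tr,n)\,dt
\]
defines a $\KL$-function with $\beta^\star\ge G$.

Let $e>0$. Then $e>E_i$ for all sufficiently negative $i$. For all large $i$ the premise of the implication holds, so $e\le E_i$. Let $i$ be the largest index with $e>E_i$. Then $r_n>\delta_i(n)$ for some $n$, and $e\le E_{i+1}\le G(r_n,n)$.
\end{proof}

\subsection{Proof of Proposition \ref{lyap}}\label{app2}

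Define $z_L\in\KK_\infty$ by $z_1(M)=M/2$ and $z_{L+1}=z_L+\alpha_2(z_L)/2$, so that
\[
2z_L(M)=M+\sum_{i=1}^{L-1}\alpha_2(z_i(M)).
\]
For $M>0$ we have $z_L(M)\to\infty$. Thus the increments tend to infinity as well, and $z_L(M)/L\to\infty$. Consequently $z_L^{-1}(Ls)\to0$ for each $s$, and
\[
\beta(s,n):=\alpha_1^{-1}\Big(\sup_{L>n}z_L^{-1}(Ls)\Big)
\]
is a $\KL$-function.

For two trajectories of length $k$ with the same outputs put $\Lambda_j=\Lambda(x_j,\chi_j)$, $\Lambda_{-1}=0$ and $S_L=L\langle d+\lambda\rangle_{k,L}$. The inequality $\Lambda_{j+1}\le\Lambda_j-\alpha_2(\Lambda_j)+d_j+\lambda_j$ holds for all $j\ge-1$. Summation gives
\[
\Lambda_{k-L}\ge\Lambda_k-S_L+\sum_{i=1}^{L-1}\alpha_2(\Lambda_{k-i}),\qquad L=1,\dots,k+1 .
\]
Suppose there is $M$ with $\Lambda_k>M>\max_Lz_L^{-1}(S_L)$. By induction over $L$ we obtain
\[
\Lambda_{k-L}>M-z_L(M)+\sum_{i=1}^{L-1}\alpha_2(z_i(M))=z_L(M).
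\]
For $L=k+1$ this contradicts $\Lambda_{-1}=0$. Hence $\Lambda_k\le\max_Lz_L^{-1}(S_L)$, which gives Assumption \ref{A2}. \qed

\subsection{Proof of the second part of Theorem \ref{tight}}\label{app3}

We first show that $\sup_n\beta_0((n+1)s,n)=\infty$ for some $s>0$. Otherwise fix $s$, let $C=\sup_m\beta_0(2(m+1)s,m)$ and put $m=\lfloor n/2\rfloor$. Then $\beta_0((n+1)s,m)\le C$, and \eqref{restart} gives
\[
\beta_0((n+1)s,n)\le\beta_0(\rho(C),n-m)\to0 .
\]
This would be \eqref{crit}. So there are $s>0$ and integers $n_i\ge1$ such that, with $r_i:=(n_i+1)s$, we have $1\le\beta_0(r_i,n_i)\to\infty$.

\emph{The system.} Let $X=\{0\}\cup\{(i,n)\mid i\in\N,\ 0\le n\le n_i\}$. Put $|0|=0$ and $|(i,n)|=\beta_0(r_i,n)\ge1$. Then $\dist(x,q)=\max\{|x|,|q|\}$ for $x\ne q$ defines a metric. Let $\Phi(i,n)=(i,n+1)$ for $n<n_i$, and let $\Phi$ map all other points to $0$. Define
\[
\pi(0)=0,\qquad\pi(i,n)=\min\{r_i,\rho(|(i,n)|)\}.
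\]
A disturbance is a pair $w=(q,y)\in X\times X$, and we set $f(x,w)=q$ and $h(x,w)=y$. The costs are $l_0=\pi$ and
\[
l(x,w)=\big(\pi(q)+|x|\big)\mathbf 1_{q\ne\Phi(x)}+3s\,\mathbf 1_{y\ne x}.
\]

\emph{Estimate \eqref{ioss}.} Consider a trajectory with $x_k\ne0$. Let $j<k$ be the last index with $x_{j+1}\ne\Phi(x_j)$, and $j=-1$ if there is none. Then $x_{j+1}=(i,n)$ and $x_k=(i,n+m)$ with $m=k-1-j$, and $d_j\ge\pi(i,n)$. By monotonicity and \eqref{restart},
\[
|x_k|=\beta_0(r_i,n+m)\le\beta_0(\pi(i,n),m)\le\beta_0(d_j,k-1-j).
\]
Applying this to both trajectories gives \eqref{ioss}.

\emph{Assumption \ref{A1}.} Only $\chi_0\ne x_0$ needs to be considered, and then $e:=\dist(x_0,\chi_0)\ge1$. With $\omega=w$ the outputs agree and the trajectories coincide from time $1$ on. If $x_1\ne\Phi(x_0)$, then $\pi(x_1)\le d_0$. Otherwise $\pi(x_1)\le\rho(|x_0|)\le\rho(e)$. Hence $\lambda_0\le d_0+\rho(e)+(1+3s)e$, as required.

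\emph{The error.} Let $T=n_i$, let the true state be $x_n\equiv0$, and let $y_n=(i,n)$. Then $d_{-1}=0$ and $d_n=3s$. A candidate with $\chi_n\ne(i,n)$ for all $n<T$ costs at least $3sT>r_i$. If $j<T$ is the first time with $\chi_j=(i,j)$, then the cost is at least $3sj+\pi(i,j)$. This value is attained by staying in $0$ before time $j$ and following $\Phi$ from $(i,j)$ on, and for $j=0$ it is at most $r_i$. Thus minimizers exist, and each of them follows $\Phi$ from some point $(i,j)$ at time $j$. We conclude that $e_T=\beta_0(r_i,n_i)$, which is unbounded in $i$. So FIE is not RGAS. \qed

\end{document}
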